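# Partial colimits compose exactly when colimits are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrone and Tholen proved that a small presheaf $Q$ is a partial evaluation of $P$, for the free cocompletion monad, if and only if some diagram presenting $Q$ is a left Kan extension of some diagram presenting $P$. We strengthen this to an equivalence of categories: partial evaluations form an explicit localization of the category of Kan extension problems.

Our main result concerns cocomplete categories with finite limits. Every partial evaluation determines a morphism $P\to Q$. We show that these morphisms can always be realized by Kan extensions with a *prescribed* diagram for $Q$ if and only if they are closed under composition, if and only if colimits are stable under pullback. In that case they are recognized by a test on their fibres. In abelian groups, posets and topological spaces, the partial colimit relation is not even transitive.

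Finally, every morphism which induces an isomorphism on colimits comes from a partial evaluation if and only if the category is an infinitary pretopos. This is a categorical counterpart of Strassen's theorem on the convex order.

## 1 Introduction

A left Kan extension computes the colimits of certain pieces of a diagram and arranges them into a new diagram. Perrone and Tholen [PT21] expressed this through the partial evaluations of Fritz and Perrone [FP20]. Let $\mathsf C$ be cocomplete, let $\mathsf{PC}$ be its category of small presheaves, and let $e:\mathsf{PC}\to\mathsf C$ be the colimit functor. One calls $Q$ a *partial colimit* of $P$, written here $P\rightsquigarrow Q$, if some $\Phi\in\mathsf{PPC}$ satisfies $\mu\Phi\cong P$ and $e_\sharp\Phi\cong Q$. Their main result [PT21, Theorem 5.10] says that $P\rightsquigarrow Q$ if and only if there are a small diagram $D:\mathsf J\to\mathsf C$ and a functor $F:\mathsf J\to\mathsf K$ into a small category with

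$$P\cong\operatorname{Im}D,\qquad Q\cong\operatorname{Im}(\operatorname{Lan}_FD).$$

Here $\operatorname{Im}D$ is the colimit of $D$ formed in presheaves.

That theorem leaves three questions. As its authors point out, it compares two properties, and one may ask for an equivalence of structures. It produces the two diagrams, and one may ask whether a diagram given in advance is a Kan extension. And since both sides assert the existence of a witness, one may ask for a direct test.

The second question is tied to composition. Kan extensions can be pasted, but two consecutive partial colimits may present the middle presheaf by different diagrams. For example, in abelian groups the empty diagram extends to the one-object diagram $0$. The latter has the same image presheaf as $\mathbb Z\to0\leftarrow\mathbb Z$. Extend this cospan to a new object receiving an arrow from each copy of $\mathbb Z$. The new value is $\mathbb Z^2$, and the image presheaf $R$ is $\operatorname{Hom}(-,\mathbb Z^2)$ with both coordinate axes collapsed to a point. Thus $\varnothing\rightsquigarrow\operatorname{Hom}(-,0)\rightsquigarrow R$. However, all Kan extensions of the empty diagram have constant image presheaves, and $R$ is not constant.

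We answer the three questions as follows.

- **Theorem 2.2** identifies $\mathsf{PPC}$ with a localization of the category of pairs $(F,D)$, for every locally small $\mathsf C$. The theorem of Perrone and Tholen is what this says about objects.
- **Theorem 3.2**, the main result, shows that universality of colimits is necessary and sufficient for each of the following: prescribing the target diagram, recognizing partial evaluations by their fibres, filling inner 2-horns in the bar construction, and composing the morphisms defined by partial evaluations.
- **Theorem 4.1** shows that preserving the total colimit is the only constraint on these morphisms exactly in infinitary pretoposes, such as Grothendieck toposes.

Several earlier works are close to ours. That presheaves are a localization of diagrams rests on the comprehensive factorization [SW73]; see Macpherson [Mac21, Corollary 2.6.5] and, in dual form and with lax morphisms, Arlin, Fairbanks, Hosgood and Patterson [AFHP24]. Theorem 2.2 carries that idea one level up. For ordinary monads, horn filling implies transitivity [FP20, Proposition 2.12]. Constantin, Fritz, Perrone and Shapiro [CFPS20] study such sufficient conditions further, and give a monad on sets for which transitivity fails. The maps that we call stable come from the theory of reflections and monotone-light factorizations [CHK85, CJKP97]. To our knowledge, their relation to partial colimits and the converse implications proved here are new.

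**Outline.** Section 2 proves the localization theorem and attaches a morphism to each partial evaluation. Section 3 proves the main theorem, whose hard direction occupies Section 3.3. Section 4 treats pretoposes and the analogy with probability.

**Setting, notation, and conventions.** Categories are locally small and diagrams are small. Localizations are formed a priori in a larger universe. As in [PT21], *confinal* means final, and a morphism $D\to D'$ of $\mathsf{Diag}(\mathsf C)$ is a pair $(S,\xi:D\Rightarrow D'S)$.

The Yoneda embeddings are $y:\mathsf C\to\mathsf{PC}$ and $Y:\mathsf{PC}\to\mathsf{PPC}$. We omit $y$ on morphisms and identify elements of $X(c)$ with maps $yc\to X$. The subscript $\sharp$ denotes the action of $\mathsf P$ on functors, so $T_\sharp\operatorname{Im}D\cong\operatorname{Im}(TD)$. For a diagram $X$ in $\mathsf{PC}$ we have $\mu\operatorname{Im}X\cong\operatorname{colim}X$.

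If $\mathsf C$ is cocomplete, then $e\dashv y$, with unit $u_X:X\to yeX$. We arrange that the counit is the identity, so every $m:X\to yc$ equals $e(m)u_X$. Codiagonals are written $\nabla$. Colimits are *universal* if they are stable under pullback.

We use three standard facts.

- **(P1)** $\mathsf{PC}$ is the free small cocompletion of $\mathsf C$, and its colimits are pointwise [Kel82, Theorem 5.35].
- **(P2)** If $\mathsf C$ has finite limits, so does $\mathsf{PC}$, and they are pointwise ([DL07]; see [GL12, Proposition 2.3]). Colimits in $\mathsf{PC}$ and $\mathsf{PPC}$ are then universal.
- **(P3)** Let $p_j:yDj\to P$ be a colimit cocone. Every $x\in P(d)$ has a *representative* $(j,s:d\to Dj)$, meaning that $x=p_js$, and any two are joined by a zigzag of representatives of $x$. Hence, if a small full subcategory $\mathsf A\subseteq\mathsf C$ contains all $Dj$, the functor $\mathsf J\to\mathsf A/P$ is confinal, and $P$ is the image of $\mathsf A/P\to\mathsf C$.

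## 2 The category of partial evaluations

Here we organize Kan extension problems into a category and recover $\mathsf{PPC}$ from it. We then introduce the morphisms studied in the rest of the paper.

### 2.1 Extension problems

**Definition 2.1.** An *extension problem* in $\mathsf C$ is a pair $(F,D)$ of functors $\mathsf K\xleftarrow{F}\mathsf J\xrightarrow{D}\mathsf C$ with $\mathsf J$ and $\mathsf K$ small. A morphism $(F,D)\to(F',D')$ consists of functors $G:\mathsf J\to\mathsf J'$ and $S:\mathsf K\to\mathsf K'$ with $D'G=D$ and $F'G=SF$. We call this category $\mathsf{Ext}(\mathsf C)$.

Put $\Lambda(F,D)=\operatorname{Lan}_F(yD):\mathsf K\to\mathsf{PC}$. Its value at $k$ is the image of $F/k\to\mathsf J\to\mathsf C$. A morphism $(G,S)$ gives functors $F/k\to F'/Sk$ over $\mathsf C$, and so a morphism of diagrams $(S,\xi):\Lambda(F,D)\to\Lambda(F',D')$. We obtain functors

$$\Lambda:\mathsf{Ext}(\mathsf C)\to\mathsf{Diag}(\mathsf{PC}),\qquad\Theta=\operatorname{Im}\circ\Lambda:\mathsf{Ext}(\mathsf C)\to\mathsf{PPC}.$$

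Call $(G,S)$ a *weak equivalence* if $S$ is confinal and $\xi$ is invertible. The class $W$ of weak equivalences contains the identities, is closed under composition, and is inverted by $\Theta$.

**Theorem 2.2.** *For every locally small category $\mathsf C$, the functor $\Theta$ induces an equivalence*

$$\mathsf{Ext}(\mathsf C)[W^{-1}]\simeq\mathsf{PPC}.$$

*There is a natural isomorphism $\mu\Theta(F,D)\cong\operatorname{Im}D$. If $\mathsf C$ is cocomplete, there is also a natural isomorphism $e_\sharp\Theta(F,D)\cong\operatorname{Im}(\operatorname{Lan}_FD)$.*

The proof uses the following lemma, which plays the role of [PT21, Lemma 5.12] and adds a universal property.

**Lemma 2.3.** *Let $X:\mathsf K\to\mathsf{PC}$ be a diagram. Let $\mathsf A\subseteq\mathsf C$ be a small full subcategory, large enough that each $X_k$ is the image of a diagram with values in $\mathsf A$. There is an extension problem $\operatorname{El}_{\mathsf A}X=(\pi,U)$ such that:*

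1. *$\pi$ is a split opfibration over $\mathsf K$, and $\operatorname{Lan}_\pi(yU)\cong X$;*
2. *if $D$ has values in $\mathsf A$, then $\Lambda$ gives a bijection between morphisms $(F,D)\to\operatorname{El}_{\mathsf A}X$ and morphisms of diagrams $\Lambda(F,D)\to X$.*

*Proof.* Take the small comma category of triples $(a\in\mathsf A,\ k\in\mathsf K,\ x:ya\to X_k)$, with projections $U$ to $\mathsf C$ and $\pi$ to $\mathsf K$. Then $\pi$ is a split opfibration with fibres $\mathsf A/X_k$. Left Kan extensions along opfibrations are colimits over the fibres [PT21, Corollary 5.8]. So by (P3) the tautological transformation $yU\Rightarrow X\pi$ exhibits $X$ as $\operatorname{Lan}_\pi(yU)$.

By the universal property of the comma category, a morphism $(F,D)\to(\pi,U)$ amounts to a functor $S$ and a transformation $yD\Rightarrow XSF$. The latter amounts to a transformation $\xi:\operatorname{Lan}_F(yD)\Rightarrow XS$, and $(S,\xi)$ is the value of $\Lambda$ on the given morphism. ∎

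*Proof of Theorem 2.2.* The two natural isomorphisms hold because left Kan extension does not change the colimit, and because $e$ is cocontinuous with $ey=\mathrm{id}$. Every object of $\mathsf{PPC}$ is the image of a diagram in $\mathsf{PC}$, so Lemma 2.3 makes $\Theta$ essentially surjective. Write $[m]$ for the class of a morphism $m$ in the localization.

*Fullness.* Let $\mathbf a=(F,D)$ and $\mathbf a'=(F',D')$, put $X=\Lambda\mathbf a$ and $X'=\Lambda\mathbf a'$, and let $\phi:\Theta\mathbf a\to\Theta\mathbf a'$. Let $\mathsf B\subseteq\mathsf{PC}$ be the full subcategory on the values of $X$ and $X'$. By (P3), the projection $X'':\mathsf B/\Theta\mathbf a'\to\mathsf{PC}$ has image $\Theta\mathbf a'$. The cocones

$$YX_k\to\Theta\mathbf a\xrightarrow{\phi}\Theta\mathbf a',\qquad YX'_{k'}\to\Theta\mathbf a'$$

define functors $S$ and $S'$ into $\mathsf B/\Theta\mathbf a'$ over $\mathsf{PC}$, and $S'$ is confinal. Put $\mathbf b=\operatorname{El}_{\mathsf A}X''$, choosing $\mathsf A$ to contain also the values of $D$ and $D'$. Lemma 2.3 turns $(S,\mathrm{id})$ and $(S',\mathrm{id})$ into morphisms

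$$\mathbf a\xrightarrow{m}\mathbf b\xleftarrow{w}\mathbf a',\qquad w\in W,\qquad\phi=(\Theta w)^{-1}\Theta m.\tag{2.1}$$

*The class of a morphism $n:\mathbf a\to\mathbf a'$ depends only on $\Theta n$.* Keep the notation above, and suppose that $\Theta n=\phi$ and $\Lambda n=(T,\xi)$. Then the $\xi_k$ are morphisms $Sk\to S'Tk$ in $\mathsf B/\Theta\mathbf a'$, natural in $k$. They define a functor $\bar S:\mathsf K\times\mathbf 2\to\mathsf B/\Theta\mathbf a'$, where $\mathbf 2=\{0<1\}$.

Let $\mathbf a\times\mathbf 2=(F\times\mathbf 2,\ D\circ\mathrm{pr})$. Its projection to $\mathbf a$ is a weak equivalence. Indeed, $(F\times\mathbf 2)/(k,i)=F/k\times\mathbf 2/i$, and projecting away a factor with a terminal object is confinal. So the two sections $\iota_0,\iota_1$ satisfy $[\iota_0]=[\iota_1]$, and $\Lambda(\mathbf a\times\mathbf 2)\cong X\circ\mathrm{pr}$.

There is a transformation $X\circ\mathrm{pr}\Rightarrow X''\bar S$ with components $\mathrm{id}$ at $(k,0)$ and $\xi_k$ at $(k,1)$. By Lemma 2.3 it gives $h:\mathbf a\times\mathbf 2\to\mathbf b$ with $h\iota_0=m$ and $h\iota_1=wn$. Therefore $[n]=[w]^{-1}[m]$, which depends only on $\phi$.

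*Faithfulness.* Let $n$ and $v\in W$ have the same domain. Apply (2.1) to $\Theta n(\Theta v)^{-1}$ to get $m$ and $w\in W$ with $\Theta(wn)=\Theta(mv)$. The previous step gives $[n][v]^{-1}=[w]^{-1}[m]$. Consequently every morphism of the localization has the form $[w]^{-1}[m]$.

Suppose that $[w_1]^{-1}[m_1]$ and $[w_2]^{-1}[m_2]$ are parallel and have the same image in $\mathsf{PPC}$. Write $[w_2][w_1]^{-1}[m_1]=[w]^{-1}[m]$. Then $\Theta m=\Theta(wm_2)$, so $[m]=[wm_2]$, and the two morphisms agree. ∎

### 2.2 Evaluation maps

From now on $\mathsf C$ is cocomplete. The functors $\mu$ and $e_\sharp$ are cocontinuous, and restrict along $Y$ to $\mathrm{id}$ and $ye$. By (P1), the unit $u$ extends uniquely to a natural transformation $\chi:\mu\Rightarrow e_\sharp$.

**Definition 2.4.** An *evaluation map* is a morphism of $\mathsf{PC}$ which is isomorphic, as an arrow, to $\chi_\Phi$ for some $\Phi\in\mathsf{PPC}$.

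Thus $P\rightsquigarrow Q$ if and only if there is an evaluation map $P\to Q$. Writing $\Phi=\operatorname{Im}X$, we see that $f:P\to Q$ is an evaluation map if and only if it has a *presentation*. By this we mean a diagram $X:\mathsf K\to\mathsf{PC}$ and colimit cocones

$$p_k:X_k\to P,\qquad q_k:yc_k\to Q,\qquad\text{with}\quad fp_k=q_ku_k,\tag{2.2}$$

where $c_k=eX_k$ and $u_k=u_{X_k}$.

**Lemma 2.5.**

1. *Up to isomorphism, the evaluation maps are the maps $\operatorname{Im}(F,\lambda):\operatorname{Im}D\to\operatorname{Im}(\operatorname{Lan}_FD)$, where $\lambda$ is the unit of the Kan extension.*
2. *Every $u_X$ is an evaluation map, and $e$ inverts every evaluation map.*
3. *Evaluation maps are closed under small coproducts and under pushout along arbitrary morphisms.*

*Proof.* (1) Let $X=\operatorname{Lan}_F(yD)$, with unit $\tau$. Then $eX=\operatorname{Lan}_FD$ with unit $\lambda=e\tau$, and $\tau$ induces an isomorphism $\operatorname{Im}D\cong\operatorname{colim}X$. This identifies $\chi_{\Theta(F,D)}$ with $\operatorname{Im}(F,\lambda)$. Now use that $\Theta$ is essentially surjective.

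(2) We have $u_X=\chi_{YX}$. Every evaluation map is a colimit of units, which $e$ inverts.

(3) The functor $\chi:\mathsf{PPC}\to(\mathsf{PC})^{\mathbf 2}$ is cocontinuous, which settles coproducts. The transformation $\chi y_\sharp$ is invertible, since it is so on representables. Moreover $\mu$ is restriction along the fully faithful functor $y$, so $y_\sharp\dashv\mu$ with invertible unit. Given $g:\mu\Phi\to P'$, push out the counit $y_\sharp\mu\Phi\to\Phi$ along $y_\sharp g$ to obtain $\Phi'$. Then $\chi_{\Phi'}$ is the pushout of $\mathrm{id}_{P'}\leftarrow\mathrm{id}_{\mu\Phi}\to\chi_\Phi$ in the arrow category. This is the pushout of $\chi_\Phi$ along $g$. ∎

## 3 Composing partial colimits

This section contains the main theorem. Throughout, $\mathsf C$ is cocomplete and has finite limits.

### 3.1 Stable maps

Given $f:P\to Q$ and $q:yd\to Q$, define the *fibre* $P_q=P\times_Qyd$. Applying $e$ to its projection to $yd$ gives a morphism

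$$\varepsilon_q:eP_q\to d.$$

**Definition 3.1.** The map $f$ is *stable* if every $\varepsilon_q$ is invertible.

For $g:d\to eX$, the notation $X_g$ and $\varepsilon_g$ will refer to the map $u_X$. If $X=\operatorname{Im}D$ and $c=eX$, then by (P2) this is the canonical morphism

$$\varepsilon_g:\operatorname{colim}_j(Dj\times_cd)\to d.\tag{3.1}$$

So colimits in $\mathsf C$ are universal if and only if every unit $u_X$ is stable.

**Theorem 3.2.** *For a cocomplete category $\mathsf C$ with finite limits, the following conditions are equivalent.*

1. *Colimits in $\mathsf C$ are universal.*
2. *The evaluation maps are exactly the stable maps.*
3. *For every diagram $E:\mathsf K\to\mathsf C$ and every evaluation map $f:P\to\operatorname{Im}E$, there are a diagram $D:\mathsf J\to\mathsf C$, a split opfibration $F:\mathsf J\to\mathsf K$, a transformation $\lambda$ exhibiting $E$ as $\operatorname{Lan}_FD$, and an isomorphism $P\cong\operatorname{Im}D$ identifying $f$ with $\operatorname{Im}(F,\lambda)$.*
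4. *Inner 2-horns in the bar construction have fillers. That is, given $\Phi,\Psi\in\mathsf{PPC}$ and $\omega:\mu\Psi\cong e_\sharp\Phi$, there are $\Xi\in\mathsf{PPPC}$ and isomorphisms $\mu\Xi\cong\Phi$ and $e_{\sharp\sharp}\Xi\cong\Psi$ identifying $\omega$ with the canonical isomorphism $\mu e_{\sharp\sharp}\Xi\cong e_\sharp\mu\Xi$.*
5. *Evaluation maps are closed under composition.*

Condition (4) is the pseudomonad version of the weak pullback condition of [FP20]. We prove the theorem in Section 3.4, after preparing both directions.

### 3.2 Consequences of universality

The first lemma is a standard argument about stably inverted maps; compare [CJKP97] and the construction of modalities in [AL20].

**Lemma 3.3.** *A map is stable if and only if $e$ inverts all its pullbacks. Stable maps are closed under composition and under small colimits in the arrow category.*

*Proof.* Let $f:P\to Q$ and $Z\to Q$, and write $Z$ as a colimit of representables. By (P2), $P\times_QZ\to Z$ is a colimit of maps $P_q\to yd$. This proves the first assertion, and closure under composition follows.

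If $f$ is a colimit of stable maps $f_i:P_i\to Q_i$, then $P\times_QZ\to Z$ is the colimit of the maps $P_i\times_QZ\to Q_i\times_QZ$. These are pullbacks of the $f_i$, so $e$ inverts them and their colimit. ∎

**Lemma 3.4.** *Every stable map $f:P\to\operatorname{Im}E$ has the form described in Theorem 3.2(3). In particular, stable maps are evaluation maps.*

*Proof.* Let $q_k:yEk\to\operatorname{Im}E$ be the colimit cocone and put $X_k=P_{q_k}$. Then $\operatorname{colim}X\cong P$ by (P2), and the $\varepsilon_{q_k}$ form a natural isomorphism $eX\cong E$. This is a presentation of $f$. Take $(F,D)=\operatorname{El}_{\mathsf A}X$ and use the computation in Lemma 2.5(1). ∎

For the next lemma, note that $y_\sharp Q\cong Q\circ e$, since both sides are cocontinuous in $Q$ and agree on representables. Hence $y_\sharp$ preserves pullbacks as well as colimits. It is right adjoint to $e_\sharp$, with $e_\sharp y_\sharp\cong\mathrm{id}$.

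**Lemma 3.5.** *Suppose that colimits in $\mathsf C$ are universal. For all maps $\Phi\to y_\sharp Q$ in $\mathsf{PPC}$ and $Z\to Q$ in $\mathsf{PC}$, the canonical map*

$$e_\sharp(\Phi\times_{y_\sharp Q}y_\sharp Z)\to e_\sharp\Phi\times_QZ$$

*is invertible.*

*Proof.* By (P2), both sides are cocontinuous in $\Phi$ over $y_\sharp Q$, and in $Z$ over $Q$. So we may take $\Phi=YX$. The map $YX\to y_\sharp Q$ then corresponds to some $q:yeX\to Q$, and factors as $y_\sharp q\circ Yu_X$. As $y_\sharp$ preserves pullbacks, we may pull $Z$ back along $q$ and assume that $Q=yeX$ and $q=\mathrm{id}$. Finally we may take $Z\to Q$ to be a morphism $g:yd\to yeX$. The pullback on the left is now $Y(X_g)$, and the map in question is $\varepsilon_g:yeX_g\to yd$. ∎

### 3.3 Recovering universality

For the converse we must extract information from a presentation over which we have no control. The method is to glue representables onto $yeX$ so that certain new elements cannot be avoided by any presentation. A first construction gives a section of (3.1). A second one will show that (3.1) is monic.

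Call an object $d$ *thin* if any two parallel morphisms out of $d$ are equal. Equivalently, the two injections $i_0,i_1:d\to 2d=d+d$ agree.

**Proposition 3.6.** *If the relation $\rightsquigarrow$ on $\mathsf{PC}$ is transitive, then $\varepsilon_g:eX_g\to d$ is a split epimorphism for all $X\in\mathsf{PC}$ and $g:d\to eX$.*

*Proof.* Put $c=eX$.

*Case 1: $d$ is not thin.* For every $h:d\to c$, attach to $yc$ a copy of $y(2d)$ along

$$yc\xleftarrow{[h,h]}yd+yd\xrightarrow{[i_0,i_1]}y(2d).$$

Call the result $R$, with structure maps $r:yc\to R$ and $v_h:y(2d)\to R$. The map $r$ is a pushout of a coproduct of units, so $X\rightsquigarrow yc\rightsquigarrow R$ by Lemma 2.5. By transitivity there is an evaluation map $f:X\to R$. Fix a presentation (2.2) of it.

Define $\rho:R\to yc$ by $\rho r=\mathrm{id}$ and $\rho v_h=h\nabla$. Since $e$ inverts $r$, it inverts $\rho$. So $\alpha=e(\rho f)$ is an automorphism of $c$, and $\rho f=\alpha u_X$. Put $h=\alpha g$.

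The identity of $2d$ factors through neither injection. Indeed, $i_0s=\mathrm{id}$ would give $s=\nabla$ and then $i_1=i_0\nabla i_1=i_0$, and symmetrically for $i_1$. Hence, in the pushout of sets $R(2d)$, the identity in the $h$-th copy is identified with no other element. By (P3), write $v_h=q_ks$ with $s:2d\to c_k$. It follows that $q_k=v_hn$ for some $n:c_k\to2d$ with $ns=\mathrm{id}$. Now

$$\alpha u_Xp_k=\rho fp_k=\rho q_ku_k=\alpha g\nabla nu_k.$$

Cancelling $\alpha$, we obtain a map $(p_k,\nabla nu_k):X_k\to X_g$. Applying $e$ shows that the split epimorphism $\nabla n$ factors through $\varepsilon_g$.

*Case 2: $d$ is thin.* If $g$ has a section, then $g$ is invertible, and so is $\varepsilon_g$. Assume that it has none. Let $R=yc+_{yd}yc$, with injections $r_1,r_2$. The map $yc+yc\to R$ is a pushout of $\nabla:yd+yd\to yd$, which is isomorphic to a unit because $2d\cong d$. Hence $X+X\rightsquigarrow yc+yc\rightsquigarrow R$, and there is an evaluation map $f:X+X\to R$. Fix a presentation (2.2) of it.

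Let $R_i\subseteq R$ be the subpresheaf of elements factoring through $r_i$. Then $R=R_1\cup R_2$, and $R_1\cap R_2$ consists of the elements factoring through $r_1g=r_2g$. As $g$ has no section, $r_1\notin R_2$ and $r_2\notin R_1$. Write $r_i=q_{k_i}s_i$, so that $q_{k_1}\notin R_2$ and $q_{k_2}\notin R_1$.

By (P3), a zigzag of representatives of $r_1g$ joins $(k_1,s_1g)$ to $(k_2,s_2g)$. Some term $(k,s)$ of this zigzag has $q_k\in R_1\cap R_2$. Otherwise each $q_k$ in it would lie in exactly one $R_i$, and adjacent terms would lie in the same one. So we have $s:d\to c_k$ and $q_k=r_1gn$ for some $n:c_k\to d$. By thinness, $ns=\mathrm{id}$.

Put $\beta=e(\nabla)e(f)^{-1}:eR\to c$, where $\nabla:X+X\to X$. Thinness gives $\beta e(r_1g)=g$, so

$$e(\nabla p_k)=\beta e(fp_k)=\beta e(q_k)=gn.$$

Thus $(\nabla p_k,nu_k)$ is a map $X_k\to X_g$, and the split epimorphism $n$ factors through $\varepsilon_g$. ∎

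**Proposition 3.7.** *Suppose that evaluation maps are closed under composition. Let $x_1,x_2:yz\to X$ satisfy $u_Xx_1=u_Xx_2=t$. Then the two morphisms*

$$\sigma_\ell=e(x_\ell,\mathrm{id}):z\to eX_t\qquad(\ell=1,2)$$

*are equal.*

*Proof.* We may assume that $z$ is not thin. Put $c=eX$. Let $j_0,j_1,j_2:z\to3z$ be the coproduct injections, and let $a_\ell=[j_0,j_\ell]:2z\to3z$.

*Step 1: a composite of two evaluation maps.* Let $P$ be the colimit of

$$y(2z)\xleftarrow{i_0}yz\xrightarrow{x_1}X\xleftarrow{x_2}yz\xrightarrow{i_0}y(2z),$$

with structure maps $\iota:X\to P$ and $b_1,b_2:y(2z)\to P$. Let $P\to Q$ be the pushout of $u_X$ along $\iota$. Since $u_X$ identifies $x_1$ and $x_2$, we have $Q=yc+_{yz}Z$, where $Z=y(2z)+_{yz}y(2z)$. Let $Q\to R$ be the pushout of $u_Z=[a_1,a_2]:Z\to y(3z)$ along $Z\to Q$. Then $R$ is the pushout of

$$yc\xleftarrow{t}yz\xrightarrow{j_0}y(3z),$$

with structure maps $r:yc\to R$ and $v:y(3z)\to R$.

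The composite $f:P\to R$ satisfies $f\iota=ru_X$ and $fb_\ell=va_\ell$. By Lemma 2.5 and the hypothesis it is an evaluation map. Fix a presentation (2.2) of it. Define $\pi:P\to X$ and $\rho:R\to yc$ by

$$\pi\iota=\mathrm{id},\qquad\pi b_\ell=x_\ell\nabla,\qquad\rho r=\mathrm{id},\qquad\rho v=t\nabla.$$

Checking on $\iota$, $b_1$ and $b_2$ gives $u_X\pi=\rho f$.

*Step 2: an invariant.* Call $w\in R(d)$ *outer* if it does not factor through $r$. From the description of $R$ as a pointwise pushout, $n\mapsto vn$ is a bijection from the morphisms $d\to3z$ not factoring through $j_0$ onto the outer elements. If a restriction $ws$ is outer, then so is $w$.

Suppose that $q_k=vn_k$ is outer. Then $u_X\pi p_k=\rho q_ku_k=t\nabla n_ku_k$, so we can define

$$\theta_k=e(\pi p_k,\nabla n_ku_k):c_k\to eX_t.$$

For a morphism $h:k\to k'$, the element $q_{k'}$ is also outer, and uniqueness gives $n_k=n_{k'}c_h$, where $c_h=e(X_h)$. Hence $\theta_k=\theta_{k'}c_h$.

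If $w\in R(d)$ is outer, then every representative $(k,s)$ of $w$ has $q_k$ outer. By (P3) and the last equation,

$$\theta(w)=\theta_ks:d\to eX_t$$

is independent of the representative. Moreover, $\theta(ws')=\theta(w)s'$ whenever $ws'$ is outer.

*Step 3: computing the invariant.* The element $va_\ell$ is outer. Indeed, $a_\ell=j_0s$ would give $s=\nabla a_\ell=\nabla$ and then $j_\ell=a_\ell i_1=j_0$, making $z$ thin. It follows that $v$ is outer too.

Colimits are pointwise, so $b_\ell=p_kb$ for some $k$ and some $b:y(2z)\to X_k$. Then $va_\ell=fp_kb=q_k\,e(b)$. Thus $q_k$ is outer and $n_k\,e(b)=a_\ell$. Therefore

$$\theta(v)a_\ell=\theta(va_\ell)=\theta_k\,e(b)=e(\pi b_\ell,\nabla a_\ell)=e(x_\ell\nabla,\nabla)=\sigma_\ell\nabla.$$

Precomposing with $i_0$ gives $\sigma_\ell=\theta(v)j_0$, which does not depend on $\ell$. ∎

### 3.4 Proof of the main theorem

*Proof of Theorem 3.2.*

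**(1)⇒(2).** Units are stable, and evaluation maps are colimits of units, so they are stable by Lemma 3.3. The converse inclusion is Lemma 3.4.

**(2)⇒(3).** This is Lemma 3.4.

**(3)⇒(5).** Let $f:P\to Q$ and $f':Q\to R$ be evaluation maps. By Lemma 2.5 we may assume that $Q=\operatorname{Im}E$ and $f'=\operatorname{Im}(F',\lambda')$, where $\lambda'$ is the unit of $\operatorname{Lan}_{F'}E$. Apply (3) to $f$ and this diagram $E$. Then $f'f\cong\operatorname{Im}(F'F,\lambda'F\cdot\lambda)$. The pasted transformation is the unit of $\operatorname{Lan}_{F'F}D$, so $f'f$ is an evaluation map.

**(1)⇒(4).** Write $Q=e_\sharp\Phi$ and $\Psi=\operatorname{Im}Z$ with $Z:\mathsf K\to\mathsf{PC}$. The isomorphism $\omega$ amounts to a colimit cocone $Z_k\to Q$. Using the unit $\Phi\to y_\sharp Q$, put

$$\Phi_k=\Phi\times_{y_\sharp Q}y_\sharp Z_k,\qquad\Xi=\operatorname{Im}(k\mapsto\Phi_k).$$

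By (P2) and cocontinuity of $y_\sharp$, we have $\mu\Xi\cong\operatorname{colim}_k\Phi_k\cong\Phi$. Lemma 3.5 gives isomorphisms $e_\sharp\Phi_k\cong Z_k$, natural in $k$, so $e_{\sharp\sharp}\Xi\cong\Psi$. These isomorphisms lie over $Q$, which is the required compatibility with $\omega$.

**(4)⇒(5).** Up to isomorphism, a composite of two evaluation maps has the form $\chi_\Psi\omega^{-1}\chi_\Phi$. Choose a filler $\Xi=\operatorname{Im}(k\mapsto\Phi_k)$. The composite is then the colimit of the maps

$$\mu\Phi_k\xrightarrow{\chi}e_\sharp\Phi_k\xrightarrow{u}ye\,e_\sharp\Phi_k.$$

By naturality these equal $e(\chi_{\Phi_k})\,u_{\mu\Phi_k}$, and $e(\chi_{\Phi_k})$ is invertible. So the composite is isomorphic to $\operatorname{colim}_ku_{\mu\Phi_k}$, which is an evaluation map.

**(5)⇒(1).** Let $g:d\to eX$. The relation $\rightsquigarrow$ is transitive, so $\varepsilon_g$ is a split epimorphism by Proposition 3.6. It remains to show that it is monic.

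First take any $X'\in\mathsf{PC}$ and $m:w\to eX'$. The morphisms $s:z\to w$ for which $ms$ lifts along $u_{X'}$ are jointly epic. Indeed, two morphisms out of $w$ which agree after all such $s$ agree after the projection $X'_m\to yw$. Hence they agree after $\varepsilon_m$, which is epic by Proposition 3.6.

Now let $m_1,m_2:w\to eX_g$ satisfy $\varepsilon_gm_1=\varepsilon_gm_2$. Apply the previous paragraph to $m_1$, and then to each resulting $m_2s$. This shows that the $s:z\to w$ for which both $m_1s$ and $m_2s$ lift to $X_g$ are jointly epic. So it suffices to prove $m_1s=m_2s$ for such an $s$.

Write $m_\ell s=e(x_\ell,h_\ell)$ with $(x_\ell,h_\ell):yz\to X_g$. The morphism $h_\ell=\varepsilon_gm_\ell s$ does not depend on $\ell$; call it $h$, and put $t=gh$. Then $u_Xx_1=u_Xx_2=t$. The map $\bar h:X_t\to X_g$ induced by $h$ sends $(x_\ell,\mathrm{id})$ to $(x_\ell,h)$. By Proposition 3.7,

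$$m_1s=e(\bar h)\sigma_1=e(\bar h)\sigma_2=m_2s.$$

Thus $\varepsilon_g$ is invertible, and colimits are universal by (3.1). ∎

### 3.5 The partial colimit relation

**Corollary 3.8.**

1. *If colimits in $\mathsf C$ are universal, then $P\rightsquigarrow Q$ if and only if there is a stable map $P\to Q$. This holds if and only if every diagram with image $Q$ is a left Kan extension of a diagram with image $P$. The relation $\rightsquigarrow$ is then transitive.*
2. *For a complete lattice $\mathsf C$, the relation is transitive if and only if $\mathsf C$ is a frame.*
3. *The relation is not transitive for groups, abelian groups, commutative rings, posets, small categories, or topological spaces.*

*Proof.* Part (1) follows from Theorem 3.2 and Lemma 2.5. Part (2) follows from (1) and Proposition 3.6, since split epimorphisms in a poset are invertible.

For (3), we exhibit a morphism (3.1) without a section. In the first three categories take the empty diagram, and let $g$ be $\mathbb Z\to0$, or $\mathbb Z[x]\to\mathbb Z$ for rings. Then $\varepsilon_g$ is $0\to\mathbb Z$, or $\mathbb Z\to\mathbb Z[x]$.

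In the last three, write $\{0<1<2\}$ as the pushout of $\{0<1\}$ and $\{1<2\}$ over $\{1\}$, using Alexandrov topologies for spaces. Let $g$ be the inclusion of $\{0<2\}$. Then $\varepsilon_g$ is the map $\{0\}+\{2\}\to\{0<2\}$. ∎

**Remark 3.9.** Condition (5) of Theorem 3.2 asks that the actual composite be an evaluation map. Transitivity of $\rightsquigarrow$ asks only for some evaluation map with the same endpoints. Proposition 3.6 shows that this weaker condition makes every morphism (3.1) a split epimorphism. We have not decided whether it always makes them invertible.

## 4 Partial colimits in a pretopos

An evaluation map leaves the total colimit unchanged. We now determine when this is the only restriction, and compare the answer with probability theory.

### 4.1 Maps which preserve the total colimit

An *infinitary pretopos* is a cocomplete, finitely complete category with universal colimits, disjoint coproducts and effective equivalence relations. Every Grothendieck topos is one. We use the following result of Garner and Lack [GL12, Propositions 2.4 and 2.5]: a cocomplete, finitely complete category is an infinitary pretopos if and only if $e:\mathsf{PC}\to\mathsf C$ preserves finite limits.

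**Theorem 4.1.** *A cocomplete category with finite limits is an infinitary pretopos if and only if every morphism of small presheaves inverted by $e$ is an evaluation map.*

*Proof.* If $e$ preserves finite limits, every map it inverts is stable, and so is an evaluation map by Lemma 3.4.

Conversely, suppose that the evaluation maps are all the maps inverted by $e$. They are then closed under composition, so they are stable by Theorem 3.2. By Lemma 3.3, the maps inverted by $e$ are closed under pullback. We conclude by a standard argument (compare [CHK85]). Given $X\to Z\leftarrow X'$, consider

$$X\times_ZX'\to X\times_{yeZ}X'\to yeX\times_{yeZ}yeX'=y(eX\times_{eZ}eX').$$

The second map is a composite of pullbacks of units, so $e$ inverts it. The first is a pullback of the diagonal $Z\to Z\times_{yeZ}Z$. This diagonal is a section of a pullback of $u_Z$, so $e$ inverts it and its pullbacks. Hence $e$ preserves pullbacks. It also preserves the terminal object $y1$. ∎

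Combining this with Theorem 3.2(3) gives a criterion which mentions only colimits.

**Corollary 4.2.** *In an infinitary pretopos, $P\rightsquigarrow Q$ if and only if some morphism $P\to Q$ induces an isomorphism $eP\cong eQ$. If a morphism of diagrams $D\to E$ induces an isomorphism of colimits, then $E$ is the left Kan extension, along a split opfibration, of a diagram with the same image presheaf as $D$.* ∎

A nontrivial frame has universal colimits, but its coproducts are not disjoint. So the conditions of Theorems 3.2 and 4.1 are different.

### 4.2 Comparison with the convex order

In the analogy of [PT21], small presheaves correspond to measures and Kan extensions to conditional expectations. Let $p$ and $q$ be probability measures on $\mathbb R^n$ with finite first moment. Strassen's theorem [Str65] says that $q$ is the law of a conditional expectation of a random variable with law $p$ if and only if

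$$\int T\,dp\le\int T\,dq$$

for every concave function $T$. For affine $T$ this is necessarily an equality.

In the same way, a morphism $f:P\to Q$ gives comparison maps

$$\int^cPc\otimes Tc\longrightarrow\int^cQc\otimes Tc$$

for every functor $T$ from $\mathsf C$ to a cocomplete category. For cocontinuous $T$ this map is $T(ef)$, so all of these are invertible exactly when $ef$ is. Theorem 4.1 says that such a comparison always comes from a Kan extension precisely in infinitary pretoposes.

The fibres $P_q$ play the part of conditional distributions, and the stability condition $eP_q\cong d$ plays that of the martingale condition. By Theorem 3.2, partial colimits satisfy this condition exactly when colimits are universal.
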